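\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathfrak G}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\operatorname{vb}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Uniform measure equivalence and virtual Betti numbers]
{Uniform measure equivalence and virtual Betti numbers of residually finite amenable groups}
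\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two residually finite groups of intermediate growth which have the same Cayley graph, and are therefore uniformly measure equivalent. The first has infinite virtual Betti numbers in all positive degrees, whereas every finite index subgroup of the second has finite abelianization. Hence virtual indicability is not a quasi-isometry invariant of residually finite amenable groups. More generally, every infinite, finitely generated, residually finite group is a retract, with metabelian kernel, of two residually finite groups with a common Cayley graph, one of which has infinite virtual Betti numbers in all positive degrees while the other has the same virtual Betti numbers as the retract.
\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated amenable groups are quasi-isometric precisely when they are uniformly measure equivalent. This is due to Shalom \cite{Shalom} and Sauer \cite{Sauer}, and was extended to unimodular locally compact groups by Koivisto, Kyed and Raum \cite{KKR}. Its main use has been to transport cohomology from one group to the other. In this way Shalom proved that the Betti numbers of nilpotent groups are quasi-isometry invariants, a result later refined in \cite{Sauer,GK}. He also proved that a group quasi-isometric to an infinite polycyclic group is \emph{virtually indicable}, meaning that it has a finite index subgroup which maps onto $\ZZ$.

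The purpose of this article is to determine whether such conclusions extend to residually finite amenable groups. Since they concern finite index subgroups, this is a natural class in which to look for them. For a group $\Gamma$ we consider the \emph{virtual Betti numbers}
\[
\vb_k(\Gamma):=\sup\{\dim_\QQ H_k(\Gamma',\QQ)\mid \Gamma'\leq\Gamma\text{ of finite index}\}\in\{0,1,2,\dots,\infty\},
\]
so that a finitely generated group is virtually indicable if and only if $\vb_1>0$. Our first theorem shows that not even the vanishing of $\vb_1$ is invariant. In its statement, $\alpha=\log 2/\log(2/\eta)\approx 0.7674$, where $\eta$ is the real root of $t^3+t^2+t-2$.

\begin{theoremletter}[Section \ref{sec:growth}]\label{thm:A}
There exist finitely generated groups $G$ and $H$ with the following properties.
\begin{itemize}
\item[(i)] $G$ and $H$ have a common Cayley graph, and they are uniformly measure equivalent.
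\item[(ii)] Both groups are residually finite $2$-groups.
\item[(iii)] Both groups have intermediate growth. For some $C>0$ their balls of radius $\ell\geq 4$ have at most $\exp(C\ell^\alpha\log^2\ell)$ elements.
\item[(iv)] $G$ maps onto $\ZZ$, and $\vb_k(G)=\infty$ for every $k\geq1$.
\item[(v)] Every finite index subgroup of $H$ has finite abelianization.
\end{itemize}
\end{theoremletter}

Here a \emph{residually finite $2$-group} is a group whose homomorphisms to finite $2$-groups separate its elements. The two groups are extensions of the first Grigorchuk group, and the construction works over any residually finite base.

\begin{theoremletter}[Section \ref{sec:betti}]\label{thm:B}
Let $B$ be an infinite, finitely generated, residually finite group. There exist finitely generated, residually finite groups $G$ and $H$ with a common Cayley graph, both of which retract onto $B$ with metabelian kernel, such that
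\[
\vb_k(G)=\infty\quad\text{and}\quad \vb_k(H)=\vb_k(B)\qquad\text{for every }k\geq 1.
\]
\end{theoremletter}

\begin{corletter}[Section \ref{sec:growth}]\label{cor:C}
Within the class of residually finite groups of intermediate growth, none of the following properties is invariant under quasi-isometry or under uniform measure equivalence:
\begin{itemize}
\item[(i)] being virtually indicable;
\item[(ii)] having a finite dimensional linear representation with infinite image;
\item[(iii)] having a finite index subgroup which acts on a tree, without inversions, and fixes no vertex.
\end{itemize}
Moreover, for every $k\geq 2$ there are two residually finite solvable groups of derived length at most $3$ with a common Cayley graph, one with $\vb_k=0$ and one with $\vb_k=\infty$.
\end{corletter}

Outside the amenable world, virtual indicability is known not to be geometric, as the simple lattices in products of trees of Burger and Mozes show \cite{BM}. The earlier work closest to ours is that of Dyubina (Erschler) \cite{Dyubina}, who observed that the lamp group of a wreath product can be replaced by a bi-Lipschitz equivalent group without changing the geometry. Her observation applies to $\ZZ\wr_XB$ and $D_\infty\wr_XB$, where $D_\infty$ is the infinite dihedral group. For a torsion group $B$ the second of these is not virtually indicable, and we claim no novelty for this example.

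However, a wreath product with non-abelian lamps over an infinite transitive set is never residually finite; see \cite{Gruenberg,Cornulier} and Remark \ref{rem:gruenberg}. The new point in Theorems \ref{thm:A} and \ref{thm:B} is to repair this defect. We extend both wreath products by abelian torsion groups so that they become residually finite \emph{simultaneously}, keep a common Cayley graph and, in Theorem \ref{thm:A}, keep subexponential growth. Obtaining residual finiteness by attaching a sequence of finite groups is an idea going back to B.~H.~Neumann \cite{Neumann}, the coordinates that we use are of the kind found in the Magnus embedding \cite{Magnus}, and our growth estimate is based on the work of Bartholdi and Erschler \cite{BE}.

These results fall short of two harder problems of the same kind, namely whether elementary amenability and the property of being a torsion group are quasi-isometry invariants. We settle neither. In Theorem \ref{thm:A} both groups contain elements of infinite order and neither is elementary amenable. We also make no claim about finitely presented groups.

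The groups are constructed in Section \ref{sec:construction}, where their Cayley graphs are compared. Residual finiteness is proved in Section \ref{sec:rf}. In Section \ref{sec:betti} we compute virtual Betti numbers and deduce Theorem \ref{thm:B}. Finally, Section \ref{sec:growth} contains the growth estimate and the proofs of Theorem \ref{thm:A} and Corollary \ref{cor:C}.

\subsection*{Notation}
Groups act on the left, and the edges of a Cayley graph join $g$ to $gs$ for the generators $s$. We put $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For a group $A$ and a $B$-set $X$, we write $A^{(X)}$ for the group of finitely supported maps $X\to A$, and $A\wr_XB:=A^{(X)}\rtimes B$.

\section{Two group structures on one graph}\label{sec:construction}

Let $B$ be a group with a finite symmetric generating set $S$, acting transitively on an infinite set $X$ with base point $o$.

\begin{defi}
A partition of $X$ \emph{separates} a subset $Y$ if each part contains at most one point of $Y$. A \emph{separating chain} is a sequence $\PP_0=\{X\},\PP_1,\PP_2,\dots$ of finite $B$-invariant partitions of $X$, each refining the preceding one, such that every finite subset of $X$ is separated by some $\PP_n$.
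\end{defi}

\begin{ex}\label{ex:chain}
If $B$ is infinite and residually finite, take $X=B$ and let $\PP_n$ consist of the cosets of $B_n$, where $B=B_0\geq B_1\geq\cdots$ are normal subgroups of finite index with trivial intersection.
\end{ex}

We fix a separating chain and denote by $C_n(x)$ the part of $\PP_n$ containing $x$. The sets
\[
R_n(x):=C_{n-1}(x)\setminus C_n(x),\qquad n\in\NN,
\]
are pairwise disjoint, their union is $X\setminus\{x\}$, and $bR_n(x)=R_n(bx)$ for $b\in B$. For a subset $I\subset\NN$ put
\[
R^0_I(x):=\bigcup_{n\in I}R_n(x),\qquad R^1_I(x):=R^0_I(x)\cup\{x\},
\qquad
Z_I:=\begin{cases}\ZZ/2^{\min I}\ZZ&\text{if }I\neq\emptyset,\\ \ZZ&\text{if }I=\emptyset.\end{cases}
\]
Let $M$ be the abelian group of all families $m=(m(x,I))_{x\in X,\,I\subset\NN}$ with $m(x,I)\in Z_I$, such that $m(x,\cdot)=0$ for all but finitely many $x$. Let $e_x\in M$ be the element with $e_x(x,I)=1$ for every $I$ and $e_x(y,\cdot)=0$ for $y\neq x$. Let $\Sigma$ be the group of finite subsets of $X$ under the symmetric difference $\triangle$.

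The group $B$ acts on $\Sigma$, and on $M$ by $(bm)(x,I):=m(b^{-1}x,I)$. For each $\eps\in\{0,1\}$ we let $\Sigma$ act on $M$ by
\[
(\sigma\cdot_\eps m)(x,I):=(-1)^{|\sigma\cap R^\eps_I(x)|}\,m(x,I).
\]
As $b(\sigma\cdot_\eps m)=(b\sigma)\cdot_\eps(bm)$, we obtain an iterated semidirect product $\Lambda_\eps$. Its underlying set is $M\times\Sigma\times B$, independently of $\eps$, and its product is
\[
(m,\sigma,b)(m',\sigma',b')=\bigl(m+\sigma\cdot_\eps bm',\ \sigma\triangle b\sigma',\ bb'\bigr).
\]
We identify $b\in B$ with $(0,\emptyset,b)$.

\begin{defi}
Put $u_\pm:=(\pm e_o,\{o\},1)$ and $T:=S\cup\{u_+,u_-\}$. For $\eps\in\{0,1\}$, we denote by $\Gamma_\eps$ the subgroup of $\Lambda_\eps$ generated by $T$.
\end{defi}

Note that $\{o\}\cdot_\eps e_o=(-1)^\eps e_o$. Thus $u_-=u_+^{-1}$ in $\Lambda_0$, while $u_+$ and $u_-$ are distinct involutions in $\Lambda_1$, and $T$ is symmetric in both cases. The last coordinate is a retraction $\Gamma_\eps\to B$, whose kernel lies in the metabelian group $M\rtimes\Sigma$.

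\begin{prop}\label{prop:graph}
The groups $\Gamma_0$ and $\Gamma_1$ have the same underlying set and the same Cayley graph with respect to $T$.
\end{prop}

\begin{proof}
Let $g=(m,\sigma,b)$. For $s\in S$ we have $gs=(m,\sigma,bs)$ in both $\Lambda_0$ and $\Lambda_1$. In $\Lambda_\eps$ we further have
\begin{equation}\label{eq:move}
gu_\pm=\bigl(m\pm\sigma\cdot_\eps e_{bo},\ \sigma\triangle\{bo\},\ b\bigr),
\end{equation}
and for every $x\in X$,
\begin{equation}\label{eq:sign}
\sigma\cdot_1e_x=(-1)^{|\sigma\cap\{x\}|}\,\sigma\cdot_0e_x .
\end{equation}
So the unordered pair $\{gu_+,gu_-\}$ does not depend on $\eps$. The two products therefore define the same graph on $M\times\Sigma\times B$, and the Cayley graph of $\Gamma_\eps$ is the connected component of $(0,\emptyset,1)$ in this graph.
\end{proof}

Although $M$ is large, an element of $\Gamma_\eps$ is described by few parameters. For a word $w$ of length $\ell$ in $T$, let $b_i\in B$ be the image of its prefix of length $i$, and put
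\[
Y(w):=\{b_io\mid 0\leq i\leq\ell\}.
\]

\begin{lem}\label{lem:form}
Let $(m,\sigma,b)\in\Gamma_\eps$ be represented by a word $w$ of length at most $\ell$, and assume that $\PP_n$ separates $Y:=Y(w)$. Then $\sigma\subset Y$, and $m(x,\cdot)=0$ for $x\notin Y$. Moreover, there are integers $c(x,K)\in[-\ell,\ell]$, indexed by $x\in Y$ and $K\subset[n]$, such that $m(x,I)$ is the image of $c(x,I\cap[n])$ in $Z_I$ for all $x\in Y$ and $I\subset\NN$.
\end{lem}

\begin{proof}
Reading $w$ letter by letter and using \eqref{eq:move} and \eqref{eq:sign}, we get $\sigma\subset Y$ and
\[
m=\sum_{j=1}^r\delta_j\,\sigma_j\cdot_0e_{x_j},\qquad r\leq\ell,\quad\delta_j=\pm1,\quad x_j\in Y,\quad\sigma_j\subset Y.
\]
Hence $m(x,I)$ is the image in $Z_I$ of the integer
\[
c(x,I):=\sum_{j\,:\,x_j=x}\delta_j\,(-1)^{|\sigma_j\cap R^0_I(x)|}.
\]
If $x\in Y$ and $k>n$, then $R_k(x)\subset C_n(x)\setminus\{x\}$ does not meet $Y$. Consequently $c(x,I)=c(x,I\cap[n])$.
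\end{proof}

\begin{prop}\label{prop:wreath}
There are epimorphisms
\[
q_0\colon\Gamma_0\to\ZZ\wr_XB\qquad\text{and}\qquad q_1\colon\Gamma_1\to D_\infty\wr_XB,
\]
compatible with the projections to $B$, whose kernels are abelian torsion groups.
\end{prop}

\begin{proof}
Put $A_0:=\ZZ\times\ZZ/2$ and $A_1:=\ZZ\rtimes\ZZ/2$, where in the second group $\ZZ/2$ acts by inversion. Since $R^0_\emptyset(x)=\emptyset$ and $R^1_\emptyset(x)=\{x\}$, the formula
\[
q_\eps(m,\sigma,b):=\Bigl(\bigl(m(x,\emptyset),\mathbf 1_\sigma(x)\bigr)_{x\in X},\,b\Bigr)
\]
defines a homomorphism $\Lambda_\eps\to A_\eps\wr_XB$. As $B$ is transitive on $X$, the image of $\Gamma_\eps$ is $D_\eps\wr_XB$, where $D_\eps\leq A_\eps$ is generated by $(1,1)$ and $(-1,1)$. We have $D_0\cong\ZZ$ and $D_1\cong D_\infty$.

An element of $\Gamma_\eps$ in the kernel has the form $(m,\emptyset,1)$ with $m(\cdot,\emptyset)=0$, so the kernel is abelian. Choose $Y$, $n$ and $c$ as in Lemma \ref{lem:form}. Then $c(x,\emptyset)=0$ for all $x\in Y$, and thus $m(x,I)=0$ whenever $I\cap[n]=\emptyset$. For every other $I$ the order of $Z_I$ divides $2^n$. Hence $2^nm=0$.
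\end{proof}

\section{Residual finiteness}\label{sec:rf}

In a finite quotient one has to add up the coordinates of $M$ over the parts of some $\PP_N$. This is possible only when the points of a part are all subject to the same sign character. The index sets $I$ for which that happens are different for $\eps=0$ and $\eps=1$, and the proof below shows that each of the two supplies suffices on its own.

\begin{lem}\label{lem:quotient}
Let $\eps\in\{0,1\}$, $N\in\NN$ and $\emptyset\neq J\subset\NN$. Assume that for each $y\in X$ the set $R^\eps_J(y)$ is a union of parts of $\PP_N$ and depends only on $C_N(y)$. Then there is a homomorphism from $\Lambda_\eps$ to a finite group whose kernel contains no element $(m,\sigma,b)$ satisfying
\[
\sum_{y\in C}m(y,J)\neq0\quad\text{for some }C\in\PP_N.
\]
The finite group can be taken to be a $2$-group if $B$ acts on $\PP_N$ through a $2$-group.
\end{lem}

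\begin{proof}
For $C\in\PP_N$ let $R(C)$ be the common value of $R^\eps_J(y)$ for $y\in C$. Denote by $\bar B$ the image of $B$ in the permutation group of $\PP_N$, by $\bar\Sigma$ the group of subsets of $\PP_N$, and put $\bar M:=Z_J^{\PP_N}$. Define $B$-equivariant homomorphisms $\Sigma\to\bar\Sigma$ and $M\to\bar M$ by
\[
\bar\sigma:=\{C\mid |\sigma\cap C|\text{ is odd}\},\qquad \bar m(C):=\sum_{y\in C}m(y,J).
\]
Let $\tau\in\bar\Sigma$ act on the coordinate $C$ of $\bar M$ by the sign $(-1)^{|\{C'\in\tau\,\mid\, C'\subset R(C)\}|}$. This action is compatible with that of $\bar B$, because $bR(C)=R(bC)$. Since $R(C)$ is a union of parts,
\[
|\sigma\cap R(C)|\equiv|\{C'\in\bar\sigma\mid C'\subset R(C)\}|\pmod 2,
\]
so that $\overline{\sigma\cdot_\eps m}=\bar\sigma\cdot\bar m$. Hence $(m,\sigma,b)\mapsto(\bar m,\bar\sigma,\bar b)$ is a homomorphism to the finite group $(\bar M\rtimes\bar\Sigma)\rtimes\bar B$. The groups $\bar M$ and $\bar\Sigma$ are $2$-groups, and both assertions follow.
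\end{proof}

\begin{thm}\label{thm:rf}
If $B$ is residually finite, then so are $\Gamma_0$ and $\Gamma_1$. If $B$ is a residually finite $2$-group acting on each $\PP_n$ through a $2$-group, then $\Gamma_0$ and $\Gamma_1$ are residually finite $2$-groups.
\end{thm}

\begin{proof}
Let $g=(m,\sigma,b)\in\Gamma_\eps$ be non-trivial. If $b\neq1$, then $g$ survives in a finite quotient of $B$. If $\sigma\neq\emptyset$, choose $N$ such that $\PP_N$ separates $\sigma$. In the notation of the preceding proof we then have $\bar\sigma\neq\emptyset$, so $g$ survives in $\bar\Sigma\rtimes\bar B$.

It remains to treat the case where $m(x,I)\neq0$ for some $x$ and $I$. Represent $g$ by a word $w$ of length $\ell$, so that $x\in Y:=Y(w)$. Choose $n$ so large that $\PP_n$ separates $Y$, that $2^n>\ell$, and that $n\geq\min I$ in case $I\neq\emptyset$. Let $c$ be as in Lemma \ref{lem:form}, and put $K:=I\cap[n]$, $N:=n+1$ and
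\[
J:=\begin{cases}K\cup\{n+1\}&\text{if }\eps=0,\\ K\cup\{n+1,n+2,\dots\}&\text{if }\eps=1.\end{cases}
\]
For every $y\in X$ we have
\[
R^\eps_J(y)=\begin{cases}R^0_K(y)\cup R_{n+1}(y)&\text{if }\eps=0,\\ R^0_K(y)\cup C_n(y)&\text{if }\eps=1.\end{cases}
\]
In both cases this is a union of parts of $\PP_N$ which depends only on $C_N(y)$. Thus Lemma \ref{lem:quotient} applies.

As $J\cap[n]=K$, the coordinate $m(x,J)$ is the image of $c(x,K)$ in $Z_J$. If $I\neq\emptyset$, then $\min J=\min I$, so $m(x,J)=m(x,I)\neq0$. If $I=\emptyset$, then $Z_J=\ZZ/2^{n+1}\ZZ$ and $0<|c(x,K)|\leq\ell<2^n$, so again $m(x,J)\neq0$. Since $x$ is the only point of $Y$ in $C_N(x)$, we conclude that
\[
\sum_{y\in C_N(x)}m(y,J)=m(x,J)\neq0,
\]
and $g$ survives in the quotient provided by Lemma \ref{lem:quotient}. Under the additional hypotheses, all finite groups used above can be chosen to be $2$-groups.
\end{proof}

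\begin{rem}\label{rem:gruenberg}
The kernel of $q_1$ cannot be dispensed with. The kernel of a homomorphism from $D_\infty\wr_XB$ to a finite group meets $B$ in a finite index subgroup, so it contains some $b\in B$ with $bo\neq o$. The commuting lamp groups at $o$ and $bo$ then have the same image, which is therefore abelian. Hence $D_\infty\wr_XB$ is not residually finite.
\end{rem}

\section{Virtual Betti numbers}\label{sec:betti}

We use two standard consequences of the Lyndon--Hochschild--Serre spectral sequence \cite[Chapter VII]{Brown}. First, an epimorphism whose kernel has trivial rational homology in positive degrees, for instance a locally finite kernel, induces an isomorphism in rational homology. Second, if $A$ is an abelian normal subgroup of $W$ with locally finite quotient, then $H_k(W,\QQ)$ is the space of coinvariants of $W/A$ in $\bigwedge^k(A\otimes\QQ)$.

By the first fact and Proposition \ref{prop:wreath}, every finite index subgroup of $\Gamma_\eps$ has the same rational homology as its image under $q_\eps$. We may thus work in the two wreath products.

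\begin{prop}\label{prop:large}
The group $\Gamma_0$ maps onto $\ZZ$, and $\vb_k(\Gamma_0)=\infty$ for every $k\geq1$.
\end{prop}

\begin{proof}
Let $B_n$ be the kernel of the action of $B$ on $\PP_n$. The subgroup $\ZZ^{(X)}\rtimes B_n$ has finite index in $\ZZ\wr_XB$, and
\[
(f,b)\longmapsto\Bigl(\sum_{y\in C}f(y)\Bigr)_{C\in\PP_n}
\]
is a homomorphism from it onto $\ZZ^{\PP_n}$. Choosing one point in each part gives a homomorphic section, so the $k$-th Betti number of this subgroup is at least $\binom{|\PP_n|}{k}$. We have $|\PP_n|\to\infty$, because $X$ is infinite and the chain is separating. The case $n=0$ gives the epimorphism onto $\ZZ$.
\end{proof}

\begin{prop}\label{prop:small}
Let $\Gamma'\leq\Gamma_1$ have finite index and let $B'$ be its image in $B$. Then the map $H_*(\Gamma',\QQ)\to H_*(B',\QQ)$ is an isomorphism. In particular, $\vb_k(\Gamma_1)=\vb_k(B)$ for every $k$.
\end{prop}

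\begin{proof}
Put $\Delta:=q_1(\Gamma')$ and $W:=\Delta\cap D_\infty^{(X)}$, so that $\Delta/W=B'$. It suffices to show that $H_k(W,\QQ)=0$ for $k\geq1$.

The translations form a normal subgroup $A\cong\ZZ^{(X)}$ of $D_\infty^{(X)}$ with quotient $\Sigma$. The group $W\cap A$ has finite index in $A$, and $\Sigma':=W/(W\cap A)$ has finite index in $\Sigma$. Since $\Sigma$ is abelian, conjugation by $\Delta$ acts on it through the permutation action of $B'$, and hence $\Sigma'$ is $B'$-invariant. As $\Sigma'$ is locally finite,
\[
H_k(W,\QQ)\cong\Bigl(\textstyle\bigwedge^k\QQ^{(X)}\Bigr)_{\Sigma'}.
\]
The module $\bigwedge^k\QQ^{(X)}$ is a direct sum of lines indexed by the subsets $Y\subset X$ with $|Y|=k$. On the line indexed by $Y$, the group $\Sigma$ acts by the character
\[
\chi_Y(\sigma)=(-1)^{|\sigma\cap Y|}.
\]

Suppose that $\chi_Y$ is trivial on $\Sigma'$ for some non-empty $Y$. Then so is $\chi_{bY}$ for every $b\in B'$. Only finitely many characters of $\Sigma$ are trivial on $\Sigma'$, and distinct sets give distinct characters, so there are only finitely many sets $bY$ with $b\in B'$. Their union is a non-empty, finite, $B'$-invariant set. As $B'$ has finite index and $B$ is transitive, finitely many translates of this set cover $X$, contradicting that $X$ is infinite. Hence the coinvariants vanish for all $k\geq1$.

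For the last assertion, note that every finite index subgroup of $B$ is the image of a finite index subgroup of $\Gamma_1$, namely of its preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply the construction to the chain in Example \ref{ex:chain}, and put $G:=\Gamma_0$ and $H:=\Gamma_1$. Both groups retract onto $B$ with metabelian kernel. They have a common Cayley graph by Proposition \ref{prop:graph} and are residually finite by Theorem \ref{thm:rf}. Their virtual Betti numbers are given by Propositions \ref{prop:large} and \ref{prop:small}.
\end{proof}

\section{Growth and uniform measure equivalence}\label{sec:growth}

We now take $B$ to be the first Grigorchuk group $\GG$, with its standard generating set $S$. Recall from \cite{Grigorchuk} that $\GG$ is an infinite torsion group of intermediate growth. It acts faithfully on the rooted binary tree, and it acts on each level through a finite $2$-group. Let $X$ be the orbit of the boundary point $o=111\cdots$, which is infinite. We need the following result.

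\begin{thm}[Bartholdi--Erschler \cite{BE}]\label{thm:BE}
Let $v(\ell)$ be the number of elements of length at most $\ell$ in $(\ZZ/2)\wr_X\GG$, with respect to $S$ and the lamp at $o$. There is a constant $c_0$ such that $v(\ell)\leq\exp(c_0\ell^\alpha)$ for all $\ell\geq1$.
\end{thm}

The growth of $\Gamma_\eps$ depends on the separating chain, and we choose one which separates points quickly. Pick $k_1<k_2<\cdots$ such that the points of the finite set
\[
\{bo\mid b\in\GG,\ |b|_S\leq 2^{2^n}\}
\]
have pairwise distinct prefixes of length $k_n$. Let $\PP_n$ be the partition of $X$ according to prefixes of length $k_n$. This is a separating chain, and $\GG$ acts on each $\PP_n$ through a $2$-group.

\begin{prop}\label{prop:growth}
For this chain there is a constant $C$ such that the ball of radius $\ell\geq4$ in $\Gamma_\eps$ has at most $\exp(C\ell^\alpha\log^2\ell)$ elements.
\end{prop}

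\begin{proof}
Let $w$ be a word of length at most $\ell$ representing $(m,\sigma,b)$, and put $Y:=Y(w)$. For every $Y'\subset Y$, the element $(\mathbf 1_{Y'},b)$ of $(\ZZ/2)\wr_X\GG$ has length at most $2\ell+1$. Indeed, one follows the letters of $w$ which belong to $S$ and switches the lamp at each point of $Y'$ on the first visit. It follows that there are at most $v(2\ell+1)$ possibilities for the pair $(Y,b)$, and that $2^{|Y|}\leq v(2\ell+1)$. By Theorem \ref{thm:BE} we get $|Y|\leq c_1\ell^\alpha$ for a constant $c_1$.

Put $n:=\lceil\log_2\log_2\ell\rceil$. Then $\ell\leq2^{2^n}$, so $\PP_n$ separates $Y$, and $2^n\leq2\log_2\ell$. By Lemma \ref{lem:form}, once $Y$ is given there are at most $2^{|Y|}$ possibilities for $\sigma$ and at most $(2\ell+1)^{2^n|Y|}$ possibilities for $m$. The size of the ball is therefore at most
\[
v(2\ell+1)^2\,(2\ell+1)^{2c_1\ell^\alpha\log_2\ell},
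\]
which is of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $G:=\Gamma_0$ and $H:=\Gamma_1$, for the base $\GG$ and the chain just chosen. They have a common Cayley graph by Proposition \ref{prop:graph}. The automorphism group of this graph is locally compact and second countable, and it contains $G$ and $H$ as discrete cocompact subgroups. Any two closed, cocompact, unimodular subgroups of such a group are uniformly measure equivalent \cite[Section 6]{KKR}, so (i) holds.

Statement (ii) follows from Theorem \ref{thm:rf}. The upper bound in (iii) is Proposition \ref{prop:growth}, and the growth is superpolynomial because both groups contain $\GG$. Statement (iv) is Proposition \ref{prop:large}.

Finally, every subgroup of the torsion group $\GG$ has trivial first rational homology. By Proposition \ref{prop:small} the same is true of every finite index subgroup of $H$. Such a subgroup is finitely generated, so its abelianization is finite, which proves (v).
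\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $G$ and $H$ be as in Theorem \ref{thm:A}. Since $G$ maps onto $\ZZ$, it has all three properties. We check that $H$ has none of them. For (i) this is Theorem \ref{thm:A}(v). Note also that $H$ contains no non-abelian free subgroup, as it has subexponential growth.

By the Tits alternative \cite{Tits}, any linear image of $H$ is virtually solvable. An infinite, finitely generated, virtually solvable group is virtually indicable, so the image has to be finite. This excludes (ii).

Suppose that a finite index subgroup $H'\leq H$ acts on a tree, without inversions, and fixes no vertex. Being finitely generated, it contains a hyperbolic element \cite[Section I.6.5]{Serre}. As it has no non-abelian free subgroup, it fixes an end or preserves a line \cite{PV}. In either case a subgroup of index at most $2$ in $H'$ fixes an end, and the associated Busemann character is a non-zero homomorphism to $\ZZ$. This contradicts Theorem \ref{thm:A}(v) and excludes (iii).

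For the last statement, apply Theorem \ref{thm:B} to $B=\ZZ$. The resulting groups are metabelian-by-cyclic, and $\vb_k(\ZZ)=0$ for $k\geq2$.
\end{proof}

\end{document}
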